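\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\disc}{\operatorname{disc}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Wood's theorem on binary quartic forms]
{A short self-contained proof of Wood's theorem on binary quartic forms
and monogenic cubic resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wood proved that $\GL_2(\Z)$-classes of integral binary quartic forms
parametrize quartic rings with a monogenized cubic resolvent. Her proof rests on
the parametrizations of all cubic and all quartic rings and on two theorems about
ternary quadratic forms. We prove the full theorem, degenerate forms included,
directly from the definition of a resolvent. Beyond linear algebra, the proof
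uses only Minkowski's convex body theorem and unique factorization in $\Z[u,v]$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
A \emph{cubic} or \emph{quartic ring} is a commutative ring with $1$ that is
free of rank $3$ or $4$ over $\Z$. Its quotient by the subgroup $\Z\cdot1$ is
again free. For a ternary quadratic form $G=\sum_{i\le j}G_{ij}x_ix_j$, let
\[
\Delta(G)=4G_{11}G_{22}G_{33}+G_{12}G_{13}G_{23}
          -G_{11}G_{23}^2-G_{22}G_{13}^2-G_{33}G_{12}^2
\]
be four times the determinant of its Gram matrix.

We use the definition of resolvent that applies to all quartic rings
(\cite[Definition 20]{HCL3}, \cite[Appendix]{W}). A \emph{cubic resolvent} of a
quartic ring $Q$ is a cubic ring $C$ with a quadratic map
$\phi\colon Q/\Z\to C/\Z$ and an isomorphism
$\delta\colon\wedge^3(Q/\Z)\to\wedge^2(C/\Z)$ such that
\begin{align}
\delta(x\wedge y\wedge xy)&=\phi(x)\wedge\phi(y)&&(x,y\in Q),\tag{R1}\\
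z\wedge z^2&=\Delta\bigl(\phi(\cdot)\wedge z\bigr)&&(z\in C).\tag{R2}
\end{align}
In (R2) we identify $\wedge^2(C/\Z)$ with $\Z$ in either of the two ways.
This axiom spells out the condition that the binary cubic form of $C$ be
$\operatorname{Det}\phi$. Indeed, let $\omega,\theta$ be a basis of $C/\Z$, and
write $\phi=B\omega+A\theta$ and $z=s\omega+t\theta$. With the signs of
\cite{W}, the cubic form of $C$ is $-(z\wedge z^2)/(\omega\wedge\theta)$, and
(R2) says that it equals $4\det(As-Bt)$.

A \emph{triple} consists of a quartic ring $Q$, a cubic resolvent
$(C,\phi,\delta)$, and the class modulo $\Z$ of an element $\omega$ with
$C=\Z[\omega]$. An isomorphism of triples is a pair of ring isomorphisms
respecting $\phi$, $\delta$ and $\omega\bmod\Z$. (Omitting $\delta$ here changes
nothing; see the final remark.) A matrix $h\in\GL_2(\Z)$ acts on binary forms by
$f(u,v)\mapsto f((u,v)h)$.

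\begin{theorem}[Wood {\cite[Theorem 1.1]{W}}]
There is a natural bijection between $\GL_2(\Z)$-classes of integral binary
quartic forms and isomorphism classes of triples. If $f$ corresponds to
$(Q,C,\omega)$, then $Q$ is the ring $R_f$ of the form $f$, given by
\eqref{table} below, and $\disc f=\disc Q=\disc C$.
\end{theorem}

\subsection*{Previous work}
Wood's proof embeds binary quartic forms in the space of pairs of ternary
quadratic forms. It then uses:
\begin{enumerate}
\item[(a)] Bhargava's discriminant-preserving parametrization of all quartic
rings with resolvents \cite{HCL3};
\item[(b)] the parametrization of cubic rings by binary cubic forms \cite{GGS};
\item[(c)] the uniqueness of the class of ternary forms of determinant $-1/4$,
quoted from \cite{Flath}, and the description of their automorphisms, quoted
from \cite{Cassels};
\item[(d)] two computations, one comparing $R_f$ with Bhargava's multiplication
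table and one showing that the embedding is equivariant.
\end{enumerate}
The later accounts that I know, such as \cite[\S3.2]{Bmono} and \cite{ORefl},
follow the same route. Result (a) has been proved over more general bases in
\cite{Wbase} and \cite{ORings}.

\subsection*{What is new}
The contribution of this note is a short proof that assumes none of (a)--(d).
We go from rings to forms, reading $f$ off the resolvent map by the formula
\[
\phi(u^2\alpha_1+uv\alpha_2+v^2\alpha_3)=f(u,v)\,\omega
\]
in a suitable basis of $Q/\Z$. Equivariance is then automatic. The hard half of
(a), which builds an associative ring of the right discriminant from twelve
arbitrary coefficients, is neither quoted nor reproved. It is not needed, because
(R1) for $R_f$ can be reduced to a single $2\times2$ determinant
(Lemma~\ref{exist}). We solve for no structure constants, and the only cubic
rings that occur are of the form $\Z[T]/(g)$.

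Several ingredients are due to others. The forms $A_0,B_f$ below, and the view of
$f$ as the restriction of one conic to another, are Wood's \cite[\S\S2, 6]{W}.
The ring $R_f$ goes back to Birch--Merriman \cite{BM} and Nakagawa \cite{Naka}.
Lemmas~\ref{frames} and~\ref{orbit} are the classical facts (c), proved here in a
few lines by standard methods. Lemma~\ref{rigid} is the uniqueness step in (a).
It is obtained in \cite{HCL3} and \cite[\S8]{ORings} by solving for the
multiplication table; we subtract two products instead.

\section{The axioms when $C$ is monogenic}\label{axioms}

Let $Q$ be a quartic ring, $L=Q/\Z$, and $C=\Z[\omega]$ a cubic ring. Then
$C=\Z[T]/(g)$, where $g=T^3-pT^2+qT-r$ is the characteristic polynomial of
$\omega$. Put $\theta=\omega^2-p\omega$, so that $\omega,\theta$ is a basis of
$C/\Z$. A quadratic map $\phi$ and an isomorphism $\delta$ amount to two integral
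quadratic forms $A,B$ on $L$ and a determinant function $[\,\cdot,\cdot,\cdot\,]$
orienting $L$, via
\[
\phi=B\omega+A\theta,\qquad
\delta(x\wedge y\wedge w)=[x,y,w]\,\omega\wedge\theta .
\]
Modulo $\Z$ we have $\omega^2\equiv p\omega+\theta$,
$\omega\theta\equiv-q\omega$ and $\theta^2\equiv r\omega-q\theta$. So for
$z=s\omega+\theta$,
\[
z\wedge z^2=(s\omega+\theta)\wedge\bigl((ps^2-2qs+r)\omega+(s^2-q)\theta\bigr)
=g(s)\,\omega\wedge\theta .
\]
A cubic form on $C/\Z$ is determined by its values at these $z$. Hence (R1) and
(R2) are equivalent, respectively, to
\begin{align}
[x,y,xy]&=B(x)A(y)-A(x)B(y),\label{one}\\
g(T)&=\Delta(B-TA).\label{two}
\end{align}
Comparing leading coefficients in \eqref{two} gives $\Delta(A)=-1$.

Replacing $\omega$ by $\omega+n$ replaces $p$ by $p+3n$, and $\theta$ by
$\theta-n\omega$ modulo $\Z$. This leaves $A$ and the orientation unchanged and
replaces $B$ by $B+nA$.

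\section{The forms attached to a triple}

For $f=au^4+bu^3v+cu^2v^2+duv^3+ev^4$ put
\[
A_0=x_2^2-x_1x_3,\qquad B_f=ax_1^2+bx_1x_2+cx_2^2+dx_2x_3+ex_3^2 .
\]
Every ternary quadratic form $G$, integral or complex, satisfies
\begin{equation}\label{restrict}
G=B_f-G_{13}A_0,\qquad\text{where } f=G(u^2,uv,v^2),
\end{equation}
because $G+G_{13}A_0$ has no $x_1x_3$ term and gives the same $f$.

Fix a triple. For $\alpha=(\alpha_1,\alpha_2,\alpha_3)\in L^3$ write
$\alpha(u,v)=u^2\alpha_1+uv\alpha_2+v^2\alpha_3$. Call $\alpha$ a \emph{frame} if
$[\alpha_1,\alpha_2,\alpha_3]=1$ and $A(\alpha(u,v))=0$ identically. The
\emph{form of the frame} is the binary quartic form $f_\alpha$ defined by
\[
\phi(\alpha(u,v))=f_\alpha(u,v)\,\omega .
\]
In the coordinates given by a frame, \eqref{restrict} shows that $A=nA_0$ for
some $n$. Since $-1=\Delta(A)=-n^3$, in fact $A=A_0$.

\begin{lemma}\label{frames}
Every triple has a frame.
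\end{lemma}

\begin{proof}
Identify $L$ with $\Z^3$. In suitable orthonormal real coordinates,
$A=\sum\kappa_iX_i^2$ with $|\kappa_1\kappa_2\kappa_3|=1/4$. The ellipsoid
$\sum|\kappa_i|X_i^2<1$ has volume $8\pi/3>8$. By Minkowski's theorem, a convex
subset of $\mathbb R^3$ that is symmetric about $0$ and has volume greater than
$8$ contains a nonzero point of $\Z^3$. At this point $|A|<1$, so $A=0$. Thus
$A(\alpha_1)=0$ for some primitive $\alpha_1\in L$.

The linear form $x\mapsto A(\alpha_1+x)-A(x)$ factors through
$L/\Z\alpha_1\cong\Z^2$, where it vanishes on some primitive vector. So
$\alpha_1$ extends to a basis of $L$ in which $A$ has no $x_1^2$ or $x_1x_2$
term:
\[
A=mx_2^2-(n_1x_1+n_2x_2+n_3x_3)\,x_3 .
\]
Now $-1=\Delta(A)=-mn_1^2$, so $m=1$ and $n_1=\pm1$. We may therefore take
$n_1x_1+n_2x_2+n_3x_3$ as a new first coordinate, and then $A=A_0$. The
corresponding basis or its negative is a frame.
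\end{proof}

\begin{lemma}\label{orbit}
The forms of the frames of a triple make up exactly one $\GL_2(\Z)$-class.
\end{lemma}

\begin{proof}
Fix a frame $\alpha$. Given an integral $2\times2$ matrix $h$ and a sign
$\varepsilon$, define $\alpha'\in L^3$ by
\begin{equation}\label{change}
\alpha'(u,v)=\varepsilon\,\alpha\bigl((u,v)h\bigr).
\end{equation}
The symmetric square of $h$ has determinant $(\det h)^3$, so
$[\alpha'_1,\alpha'_2,\alpha'_3]=(\varepsilon\det h)^3$. Thus $\alpha'$ is a frame
exactly when $\det h=\varepsilon$, and then
$f_{\alpha'}(u,v)=f_\alpha((u,v)h)$.

It remains to show that every frame $\alpha'$ has the shape \eqref{change}. Write
$\alpha'(u,v)=\sum P_i(u,v)\alpha_i$. Then $P_1,P_2,P_3$ is a $\Z$-basis of the
binary quadratic forms, and $P_1P_3=P_2^2$ because $A=A_0$. A prime of $\Z[u,v]$
dividing $P_1$ and $P_3$ would divide $P_2$, hence both $u^2$ and $v^2$, which is
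impossible. By unique factorization,
$(P_1,P_2,P_3)=\varepsilon(\ell_1^2,\ell_1\ell_2,\ell_2^2)$ for a sign
$\varepsilon$ and integral linear forms $\ell_1,\ell_2$. This is \eqref{change}.
\end{proof}

\section{The form determines the triple}

\begin{lemma}\label{rigid}
Let $Q$ be a quartic ring, and let $*$ be a second commutative ring
multiplication on the group $Q$, with the same $1$. Suppose that
$x\wedge y\wedge(x*y)=x\wedge y\wedge xy$ in $\wedge^3L$ for all $x,y$. Then there
is a ring isomorphism $(Q,*)\to(Q,\cdot)$ inducing the identity on $L=Q/\Z$.
\end{lemma}

\begin{proof}
The difference $D(x,y)=x*y-xy$ induces a symmetric bilinear map $L\times L\to L$
with $x\wedge y\wedge D(x,y)=0$. Replacing $y$ by $x+y$ gives
$x\wedge y\wedge D(x,x)=0$ for all $y$, so $x\wedge D(x,x)=0$. In coordinates
these are the polynomial identities $x_iD_j(x,x)=x_jD_i(x,x)$. Hence
$D(x,x)=\mu(x)x$ for an integral linear form $\mu$, and so
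\[
2D(x,y)=\mu(x)y+\mu(y)x\quad\text{in }L .
\]
Taking $x,y$ to be distinct basis vectors shows that $\mu/2$ is integral.

Define an additive bijection $\tau\colon Q\to Q$ by
$\tau(x)=x+\frac12\mu(x)\cdot1$. It fixes $1$ and induces the identity on $L$. By
the last display, $k(x,y)=\tau(x*y)-\tau(x)\tau(y)$ lies in $\Z$. Applying $\tau$
to $(x*y)*w=x*(y*w)$ gives
\[
k(x,y)\,w=k(y,w)\,x\quad\text{in }L .
\]
Choosing $w$ outside the rational span of $1$ and $x$, we get $k(x,y)=0$.
\end{proof}

\begin{lemma}\label{inject}
Two triples that have frames with the same form $f$ are isomorphic.
\end{lemma}

\begin{proof}
In each triple use the coordinates given by the frame. Then $A=A_0$, and
$B\in B_f+\Z A_0$ by \eqref{restrict}. After adding an integer to $\omega$, we
have $B=B_f$. By \eqref{two}, the two generators $\omega$ now have the same
characteristic polynomial. This identifies the two cubic rings, together with
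their elements $\omega$ and $\theta$.

Identify the additive groups of the two quartic rings by matching $1$ with $1$
and a lift of one frame with a lift of the other. By \eqref{one},
Lemma~\ref{rigid} applies. It gives a ring isomorphism taking one frame to the
other. These two ring isomorphisms respect $\phi=B_f\omega+A_0\theta$ and
$\delta\colon\alpha_1\wedge\alpha_2\wedge\alpha_3\mapsto\omega\wedge\theta$.
\end{proof}

\section{Every form occurs}

Let $f=au^4+bu^3v+cu^2v^2+duv^3+ev^4$ be any integral form. Let $R_f$ be the free
$\Z$-module on $1,\zeta_1,\zeta_2,\zeta_3$, with the commutative multiplication
obtained by setting to zero the six $2\times2$ minors of
\[
M=\begin{pmatrix}a&\zeta_1+b&\zeta_2+c&\zeta_3\\
\zeta_1&\zeta_2&\zeta_3-d&-e\end{pmatrix}.
\]
Explicitly,\footnote{This is the table of \cite[\S2.1]{W}, where our $\zeta_3$ is
called $\zeta_3'$. The extra term $-f_3^2$ in the last line of that table in the
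arXiv version is a misprint.}
\begin{equation}\label{table}
\begin{aligned}
\zeta_1^2&=-b\zeta_1+a\zeta_2,&\qquad
\zeta_2^2&=-d\zeta_1-c\zeta_2+b\zeta_3-bd-ae,\\
\zeta_1\zeta_2&=-c\zeta_1+a\zeta_3-ad,&
\zeta_2\zeta_3&=-e\zeta_1-be,\\
\zeta_1\zeta_3&=-ae,&
\zeta_3^2&=-e\zeta_2+d\zeta_3-ce .
\end{aligned}
\end{equation}
Let $C_f=\Z[T]/(g_f)$, where
\[
g_f(T)=\Delta(B_f-TA_0)=T^3-cT^2+(bd-4ae)T+4ace-ad^2-b^2e .
\]
Let $\omega$ be the class of $T$ and $\theta=\omega^2-c\omega$. In the coordinates
given by $\zeta_1,\zeta_2,\zeta_3$, put
\[
\phi=B_f\,\omega+A_0\,\theta,\qquad
\delta(\zeta_1\wedge\zeta_2\wedge\zeta_3)=\omega\wedge\theta .
\]

\begin{lemma}\label{exist}
These data form a triple, in which $(\zeta_1,\zeta_2,\zeta_3)$ is a frame with
form $f$. Moreover, $\disc R_f=\disc C_f=\disc f$.
\end{lemma}

\begin{proof}
Equation \eqref{two} and the claim about the frame hold by construction. We must
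prove associativity, equation \eqref{one}, and the equality of discriminants. All
three are polynomial identities in $a,\dots,e$, so we may assume that
$a\disc f\ne0$. Put $F(t)=f(t,1)$ and $K=\Q[\beta]/(F(\beta))$.

\smallskip\noindent\emph{Associativity.}
The elements
\[
1,\qquad\zeta_1=a\beta,\qquad\zeta_2=a\beta^2+b\beta,\qquad
\zeta_3=a\beta^3+b\beta^2+c\beta+d
\]
form a $\Q$-basis of $K$. With these values, the second row of $M$ is $\beta$
times the first, so the minors vanish. Thus $R_f$ is a subring of $K$.

\smallskip\noindent\emph{Equation \eqref{one}.}
Let $|\cdot,\cdot,\cdot,\cdot|$ be the determinant on $K$ in this basis, so that
$[x,y,xy]=|1,x,y,xy|$. Let $x=x_1\zeta_1+x_2\zeta_2+x_3\zeta_3$. Modulo
$\Q+\Q\beta$, multiplication by $\beta$ sends $\zeta_1,\zeta_2,\zeta_3$ to
$\zeta_2,\zeta_3,0$. Therefore
\[
|1,\beta,\beta x,x|=\frac1a\det\begin{pmatrix}x_1&x_2\\x_2&x_3\end{pmatrix}
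=-\frac{A_0(x)}a .
\]
For an integer $t$ with $F(t)\neq0$, take
$y=at^3+(\zeta_1+b)t^2+(\zeta_2+c)t+\zeta_3$. The relation between the rows of
$M$ gives $(t-\beta)y=F(t)$. Multiplication by $t-\beta$ has determinant
$F(t)/a$, so
\[
\frac{F(t)}a\,|1,x,y,xy|
=\bigl|\,t-\beta,\ (t-\beta)x,\ F(t),\ F(t)x\,\bigr|
=F(t)^2\,|1,\beta,\beta x,x| .
\]
Hence $[x,y,xy]=-A_0(x)F(t)$. Modulo $\Z$, the element $y$ has coordinates
$(t^2,t,1)$, so $A_0(y)=0$ and $B_f(y)=F(t)$. This proves \eqref{one} for these
$y$.

Now let $E(x,y)$ be the difference of the two sides of \eqref{one}. It is a
quadratic form in each of $x,y\in R_f/\Z$, and it vanishes at $y=(t^2,t,1)$ for
infinitely many $t$. By \eqref{restrict}, $E(x,y)=H(x)A_0(y)$ for a quadratic form
$H$. Both sides of \eqref{one} vanish when $y=x$, so $H=0$.

\smallskip\noindent\emph{Discriminants.}
Let $\beta_1,\dots,\beta_4$ be the complex roots of $F$. The basis of $R_f$ has
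determinant $a^3$ relative to $1,\beta,\beta^2,\beta^3$, so
\[
\disc R_f=a^6\prod_{i<j}(\beta_i-\beta_j)^2=\disc f .
\]
For $\rho=a(\beta_1\beta_2+\beta_3\beta_4)$, equation \eqref{restrict} gives
\[
a\bigl(x_1-(\beta_1+\beta_2)x_2+\beta_1\beta_2x_3\bigr)
 \bigl(x_1-(\beta_3+\beta_4)x_2+\beta_3\beta_4x_3\bigr)=B_f-\rho A_0 .
\]
A product of two linear forms has $\Delta=0$, so $g_f(\rho)=0$. The three
pairings of the $\beta_i$ thus give three roots of $g_f$. Up to sign, their
differences are
\[
a(\beta_1-\beta_2)(\beta_3-\beta_4),\qquad
a(\beta_1-\beta_3)(\beta_2-\beta_4),\qquad
a(\beta_1-\beta_4)(\beta_2-\beta_3).
\]
These are nonzero, so we have found all the roots, and
$\disc C_f=\disc g_f=\disc f$.
\end{proof}

\section{Proof of the theorem}

Send a triple to the set of forms of its frames. This involves no choices and
depends only on the isomorphism class of the triple. By Lemmas~\ref{frames}
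and~\ref{orbit}, the set is one $\GL_2(\Z)$-class. The resulting map on
isomorphism classes is injective by Lemma~\ref{inject}. By Lemma~\ref{exist} it
is surjective, its inverse is $f\mapsto(R_f,C_f,\omega)$, and it preserves
discriminants. \qed

\begin{remark}
In the introduction of \cite{W}, isomorphisms are only asked to respect $\phi$
and $\omega\bmod\Z$. Such an isomorphism carries a frame to a frame or to the
negative of one. Since $\phi(-x)=\phi(x)$, the two triples have frames with the
same form. By Lemma~\ref{inject} they are isomorphic in our sense. So the two
conventions give the same isomorphism classes.
\end{remark}

\end{document}
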